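\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cov}{Cov}

\title[Envelopes for a randomized zeta function]{Almost sure envelopes for the maximum of a randomized Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Extreme values, random Euler product, integral test, derivative martingale}
\subjclass[2020]{60G70, 60F15, 11M06}

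\begin{document}

\begin{abstract}
Arguin, Belius and Harper showed that the maximum over a unit interval of a random model of $\log|\zeta|$, built from the primes up to $T$, is $t-\frac34\log t+o(\log t)$ in probability, where $t=\log\log T$. We determine the almost sure behaviour of this maximum by giving necessary and sufficient integral tests for its upper and lower envelopes. The maximum exceeds $t-\frac14\log t$ infinitely often, and its lowest values are $t-\frac34\log t-\frac12\log\log t+\frac12\log(\kappa Z)+o(1)$, where $\kappa$ is a constant and $Z$ is an explicit random variable. We also treat the full random Euler product as the critical line is approached. There the upper test is the same and the lower test is different.
\end{abstract}

\maketitle

\section{Introduction}

How large does the Riemann zeta function become on a typical unit interval of the critical line? Fyodorov, Hiary and Keating \cite{FHK} predicted that, for $\tau$ uniform on $[T,2T]$,
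\begin{equation}\label{FHK}
\max_{h\in[0,1]}\log|\zeta(1/2+i\tau+ih)|=\log\log T-\frac34\log\log\log T+O_P(1).
\end{equation}
Arguin, Belius and Harper \cite{ABH} obtained the two main terms for a model in which the phases $p^{-i\tau}$ are replaced by independent random variables. In that model one sequence of phases serves for every $T$. One can therefore fix the phases and follow the maximum as $T$ grows. This paper determines how far it strays from the prediction \eqref{FHK}, in each direction.

\subsection{The random model}
Let $(U_p,\ p\text{ prime})$ be independent and uniform on the unit circle. Write $t=\log\log T$ and
\begin{equation}\label{model}
X_t(h)=\sum_{p\le T}\frac{\re(U_pp^{-ih})}{p^{1/2}},\qquad M_t=\max_{h\in[0,1]}X_t(h),\qquad m_t=t-\frac34\log t .
\end{equation}

\begin{thmA}[{\cite[Theorem 1.2]{ABH}}]
For every $\e>0$, $\PP(|M_t-m_t|>\e\log t)\to0$ as $t\to\infty$.
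\end{thmA}

There are two natural versions of the model in which the primes are cut off gradually:
\begin{equation}\label{smooth}
\sum_{p\le T}\frac{\re(U_pp^{-ih})}{p^{1/2}}\,\frac{\log(T/p)}{\log T}
\qquad\text{and}\qquad
\log\big|\zeta_U(1/2+e^{-t}+ih)\big| .
\end{equation}
The first carries the weight that appears in Harper's conditional approximation of $\log|\zeta|$ \cite{Har}. In the second, $\zeta_U(s)=\prod_p(1-U_pp^{-s})^{-1}$ is the full random Euler product, which converges almost surely for $\re s>1/2$. We shall also need the logarithm of the partial product,
\begin{equation}\label{euler}
-\sum_{p\le T}\log\big|1-U_pp^{-1/2-ih}\big| .
\end{equation}

\subsection{Main results}
The lasting influence of the small primes is recorded by
\begin{equation}\label{Zt}
Z_t=\int_0^1\big(t-X_t(h)\big)\,e^{2X_t(h)-t}\,dh .
\end{equation}
We write ``i.o.'' to mean ``for an unbounded set of real $t$''.

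\begin{thm}\label{main}
Almost surely, $Z_t$ converges to a limit $Z\in(0,\infty)$. There is a constant $\kappa\in(0,\infty)$ such that, for every nondecreasing $\varphi:[1,\infty)\to[1,\infty)$,
\begin{equation}\label{uppertest}
\PP\Big(M_t>t-\frac14\log t+\frac12\log\varphi(t)\ \text{ i.o.}\Big)=
\begin{cases}0&\text{if }\displaystyle\int_1^\infty\frac{dt}{t\,\varphi(t)}<\infty,\\[2mm] 1&\text{otherwise,}\end{cases}
\end{equation}
\begin{equation}\label{lowertest}
\PP\Big(M_t<t-\frac34\log t+\frac12\log\frac{\kappa Z}{\varphi(t)}\ \text{ i.o.}\Big)=
\begin{cases}0&\text{if }\displaystyle\int_1^\infty\varphi(t)^2e^{-\varphi(t)}\,dt<\infty,\\[2mm] 1&\text{otherwise.}\end{cases}
\end{equation}
\end{thm}

The lower test is fine enough to detect how the primes are cut off.

\begin{thm}\label{main2}
Replace $M_t$ by the maximum over $[0,1]$ of either field in \eqref{smooth}. Then \eqref{uppertest} holds unchanged, and \eqref{lowertest} holds with the criterion
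\[
\int_1^\infty\varphi(t)\,e^{-\varphi(t)}\,dt<\infty
\]
and a constant $\kappa\in(0,\infty)$ that depends on the field. For the first field $Z$ is as in Theorem \ref{main}. For the second it is the limit of \eqref{Zt} with \eqref{euler} in place of $X_t$, which again exists in $(0,\infty)$ almost surely.
\end{thm}

Taking $\varphi(t)=(\log t)^a$ and $\varphi(t)=\log t+a\log\log t$ for large $t$ gives the following.

\begin{cor}
For each of the three fields, almost surely,
\begin{gather}
\limsup_{t\to\infty}\frac{M_t-t+\frac14\log t}{\log\log t}=\frac12,\notag\\
\liminf_{t\to\infty}\Big(M_t-m_t+\frac12\log\log t\Big)=\frac12\log(\kappa Z),\label{liminf}\\
\limsup_{t\to\infty}\frac{\kappa Ze^{-2(M_t-m_t)}-\log t}{\log\log t}=
\begin{cases}3&\text{for \eqref{model},}\\ 2&\text{for \eqref{smooth}.}\end{cases}\notag
\end{gather}
\end{cor}

In particular Theorem A does not hold almost surely: $(M_t-t)/\log t$ has lower limit $-3/4$ and upper limit $-1/4$. As a by-product, the proof also identifies the error term in Theorem A, in the form
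\begin{equation}\label{law}
\lim_{t\to\infty}\PP(M_t-m_t\le y)=\E\big[\exp(-\kappa Ze^{-2y})\big].
\end{equation}
The constants $\kappa$ are limits of explicit Gaussian expectations, see \eqref{kappaL}. We do not evaluate them.

\subsection{Relations to previous results}
For the zeta function itself, the leading term of \eqref{FHK} was obtained in \cite{Naj,ABBRS}, the upper bound to second order in \cite{Har2}, and tightness by Arguin, Bourgade and Radziwi\l\l\ \cite{ABR1,ABR2}. Ouimet \cite{Oui} recently proved a Gumbel limit law on expanding intervals slightly to the right of the critical line, both for $\zeta$ and for its random model. A Gaussian version of \eqref{model} on intervals of varying length is studied in \cite{ADH}. Saksman and Webb \cite{SW} showed that \eqref{euler} is a Gaussian field up to a uniformly convergent remainder, and constructed its critical multiplicative chaos. Lemma \ref{coupling} is a version of their approximation. These results on maxima concern one value of $T$ at a time, and we know of no earlier determination of either envelope.

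The closest earlier work is on branching random walks. Hu and Shi \cite{HS} discovered that the logarithmic correction of the extremal particle oscillates almost surely. A\"id\'ekon and Shi \cite{AS} refined this, and Hu \cite{Hu1} proved the analogue of \eqref{uppertest}. Our proof of \eqref{uppertest} adapts their first and second moment strategy to a field with no exact tree. On the other side, \cite{Hu2} states a correction of order $\log\log\log n$ at generation $n$, whereas the correction in \eqref{liminf} has the larger order $\log\log t$. This order arises because the number of nearly independent chances for $M$ to be low before time $t$ is a power of $t$. Such decorrelation in time also underlies the ergodic theorem for branching Brownian motion \cite{ABK,Fla}. We do not use \cite{Hu2}, and we prove nothing here about branching random walks.

Several other ideas are borrowed. Barriers go back to Bramson \cite{Bra}, and conditioning on an early generation to Lalley and Sellke \cite{LS}. The truncated derivative martingale is used as in \cite{DRSV}. We obtain the constant by isolating the last scales and running a Cauchy argument, following A\"id\'ekon \cite{Aid} and Bramson, Ding and Zeitouni \cite{BDZ}; see also \cite{Mad}. The limit theorems of those papers would not suffice for \eqref{lowertest}, which requires probabilities of size about $1/t$ to within a constant factor.

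\subsection{Outline of the proof}
We condition on the primes with $\log\log p\le r$, and study the times $t\in[r^4,r^8]$. The main estimate, Proposition \ref{void}, says that the conditional probability of $\{M_t\le m_t+y\}$ is $\exp(-\kappa Z_re^{-2y})$, with a power saving in the exponent. To prove it we count high points whose paths avoid a barrier. Moving the barrier by $(\log r)^2$ changes the first moment by a negative power of $r$, while it reduces the second factorial moment by more than any power of $r$. Very crude two-point bounds are then enough.

At the level in \eqref{lowertest} this probability is about $e^{-\varphi}$, and the peaks near that level are spaced about $1/\varphi$ apart in height. For the sharp cutoff a peak moves like a Brownian motion in $t$, so the situation is renewed after a time $\varphi^{-2}$. For a gradual cutoff a peak moves with finite speed, and the renewal time is $\varphi^{-1}$. This explains the two criteria. To make it rigorous, we prove the main estimate for a class of functionals of the paths $t\mapsto X_t(h)$. The class contains the gradual cutoffs, the maximum over two times, and the minimum over a short time interval.

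The same estimate, applied at the scales $r$ and $r^2$, gives a polynomial rate in $Z_r\to Z$. Theorem A is used only to show that $\kappa$ and $Z$ are positive. These tools occupy Section \ref{prelim}, and the tests are deduced in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}
The letters $c,C$ denote positive constants that may vary. We write $\|\cdot\|$ for the supremum norm on $[0,1]$, and $F'$ for the derivative in $h$ of a field $F$. A quantity is \emph{negligible} if it is $O(r^{-a})$ for every $a$.

From now on $X_t$ is either the sum in \eqref{model} or the sum \eqref{euler}, and $M_t$, $Z_t$ are formed from it. We set $X_s=X_0$ for $s<0$. The difference $Q_t$ of the two sums is a martingale in the Sobolev space $H^1[0,1]$, whose increment at $p$ has norm $O(p^{-1}\log p)$. By Doob's inequality,
\begin{equation}\label{powers}
\E\sup_{s\ge n}\|Q_s-Q_n\|^2\le C\sum_{\log p>e^n}\frac{(\log p)^2}{p^2}\le Ce^{-4n}.
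\end{equation}
In particular Theorem A holds for both sums. We often use that, for Lipschitz $f$ on an interval $I$,
\begin{equation}\label{sob}
\max_If\le\frac1{|I|}\int_If+\int_I|f'| .
\end{equation}

\subsection{Gaussian approximation}
Let $\beta$ be a complex Brownian motion with $\E|\beta_s|^2=s$. Put
\[
G_{a,s}(h)=\re\int_a^se^{-ihe^v}d\beta_v,\qquad G_s=G_{0,s}.
\]
Then
\[
\E[G_{a,s}(h)G_{a,s'}(h')]=\frac12\int_a^{s\wedge s'}\cos\big(e^v(h-h')\big)\,dv .
\]
The field is stationary in $h$ and has independent increments in $s$, and $(G_{a,a+s}(e^{-a}h))_{s,h}$ has the law of $(G_s(h))_{s,h}$. For fixed $h$, the process $G_\cdot(h)$ is a Brownian motion of variance $1/2$ per unit time. It is independent of the martingale $G'_\cdot(h)$, and $\E[G_s'(h)^2]\le e^{2s}$. The second mean value theorem gives
\begin{equation}\label{cov}
\big|\Cov\big(G_{a,s}(h),G_{a',s'}(h')\big)\big|\le\frac{e^{-a}}{|h-h'|}.
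\end{equation}

\begin{lem}\label{coupling}
One can realize $(U_p)$ and $\beta$ on a space with a filtration $(\F_n)_{n\in\mathbb N}$ so that $(X_s,G_s)_{s\le n}$ is $\F_n$-measurable and the increments of $(X,G)$ after time $n$ are independent of $\F_n$. Moreover, with $R_s=X_s-G_s$, the following hold with probability at least $1-Ce^{-n}$:
\[
\sup_{s\ge n}\|R_s-R_n\|\le e^{-n},\qquad\sup_{s\le n}\max(\|X_s\|,\|G_s\|)\le3n,\qquad\|X_n'\|\le3ne^n .
\]
In particular, almost surely $R_s$ converges uniformly and $\|X_s\|=O(1+s)$.
\end{lem}

\begin{proof}
Take independent copies $\beta^{(0)},\beta^{(1)},\dots$ of the Brownian motion, and an independent $U_2$. Go through the primes with $n<\log\log p\le n+1$ in increasing order. For each one, run $\beta^{(n)}$ until it has moved a further distance $p^{-1/2}$, and call the displacement $U_pp^{-1/2}$. The $U_p$ are then independent and uniform. Let $\beta$ be the concatenation of the paths $\beta^{(n)}|_{[0,1]}$, and let $\F_n=\sigma(U_2,\beta^{(0)},\dots,\beta^{(n-1)})$.

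The time used by $p$ has mean $1/p$ and variance $C/p^2$, and these times are independent. Let $T_s$, $s\in[0,1]$, be the time used by the primes with $n<\log\log p\le n+s$. The prime number theorem with the classical error term gives $\E T_s=s+O(\exp(-ce^{n/2}))$. By Kolmogorov's inequality and the modulus of continuity of Brownian motion, outside an event of probability $Ce^{-n}$ we have
\[
\sup_{s\le1}|T_s-s|\le e^{-8n},\qquad\sup_{s\le1}\big|\beta^{(n)}_{T_s}-\beta^{(n)}_s\big|\le e^{-3n}.
\]
The function $v\mapsto e^{-ihe^v}$ has variation at most $e^{n+1}$ on $[n,n+1]$. Integration by parts thus gives $\sup_{s\le1}\|R_{n+s}-R_n\|\le Ce^{-2n}$ for the sum \eqref{model}. Summing over the scales, and using \eqref{powers} for the sum \eqref{euler}, proves the first bound.

Now let $F_s$ be one of $\pm X_s$, $\pm G_s$, $\pm e^{-n}X_s'$. The term of a prime $p$ in $X_n(h)$ or $e^{-n}X'_n(h)$ is centered, is $O(p^{-1/2})$, and has variance at most $1/(2p)+O(p^{-2})$. So in every case $\E e^{2F_n(h)}\le Ce^n$, and likewise $\E[F_n'(h)^2]\le Ce^{2n}$. By \eqref{sob} and Cauchy--Schwarz, the submartingale $\max_he^{F_s(h)}$ has mean at most $Ce^{3n/2}$ at time $n$. Doob's inequality gives the other bounds.
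\end{proof}

The next lemma replaces the independence of distinct subtrees.

\begin{lem}\label{decouple}
Let $r$ be large and $K=r^{100}$. Let $I_1,I_2,\dots\subset[0,1]$ be intervals or points at mutual distance at least $Ke^{-r}$. Then $G_{r,\cdot}$ can be coupled with mutually independent copies $G^{(1)},G^{(2)},\dots$ of itself so that, with probability at least $1-e^{-r^2}$,
\[
|G_{r,s}(h)-G^{(i)}_s(h)|\le r^{-2}\qquad\text{for all } i,\ h\in I_i,\ s\in[r,2r^8].
\]
\end{lem}

\begin{proof}
By Plancherel's formula we may write $G_{r,s}=k_s*\mathcal W$, where $\mathcal W$ is a white noise on $\R$ and
\[
k_s(x)=\frac1{\sqrt{2\pi}}\int_{e^r}^{e^s}\frac{\cos(\lambda x)}{\sqrt\lambda}\,d\lambda,\qquad|k_s(x)|\le\frac{Ce^{-r/2}}{|x|}.
\]
Let $\mathcal W_i$ equal $\mathcal W$ within distance $Ke^{-r}/2$ of $I_i$, and a fresh independent noise elsewhere. The fields $G_s^{(i)}=k_s*\mathcal W_i$ are independent. On $[r,2r^8]\times I_i$ the difference $G_{r,s}(h)-G^{(i)}_s(h)$ has variance at most $C/K$, and its increments have variance at most $C(|s-s'|+e^{4r^8}|h-h'|^2)$. By Dudley's bound its expected supremum is at most $Cr^4K^{-1/2}$. By the Borell--TIS inequality its modulus exceeds $r^{-2}$ with probability at most $2\exp(-cr^{96})$. There are at most $e^r$ indices $i$.
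\end{proof}

\subsection{Ballot estimates}
Given an integer $r\ge0$ and a \emph{profile} $z\in C^1[0,1]$, define for $s\ge r$
\[
S_s(h)=z(h)+s-r-G_{r,s}(h),\qquad\mu_s(dh)=e^{s-2S_s(h)}dh .
\]
Thus $S_s$ is the depth below the level $s$ of a field that has depth $z$ at time $r$. The \emph{flat case} is $r=0$, $z=0$, where $S_s=s-G_s$.

Let $\Q=\Q_{s,h}$ be the measure with density $e^{2G_{r,s}(h)-(s-r)}$; we also write $\Q[\,\cdot\,]$ for its expectation. Under $\Q$ the process $(S_v(h))_{r\le v\le s}$ is a Brownian motion of variance $1/2$ without drift. When killed at $0$, such a motion has transition density
\[
p_\tau(a,w)=(\pi\tau)^{-1/2}e^{-(a-w)^2/\tau}\big(1-e^{-4aw/\tau}\big),\qquad a,w>0.
\]
We set $p_\tau=0$ for other arguments. For $a,w>0$,
\begin{equation}\label{ballot}
p_\tau(a,w)\le\frac{Caw}{\tau^{3/2}}\,e^{-(a-w)^2/\tau},\qquad
p_\tau(a,w)=\frac{4aw}{\sqrt\pi\,\tau^{3/2}}\Big(1+O\Big(\frac{a^2+w^2}\tau\Big)\Big).
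\end{equation}
We also have $\int p_\tau(a,w)\,dw\le Ca/\sqrt\tau$, $\int wp_\tau(a,w)\,dw=a$, and $\int_0^\infty p_\tau(a,w)\,d\tau=4\min(a,w)$. By the Markov property, $\int e^{-2w}p_\tau(a,w)\,dw$ grows by a factor at most $e$ when $\tau$ increases by at most $1$. Hence, uniformly in $a$,
\begin{equation}\label{green}
\sum_{i\ge1}\int e^{-2w}p_i(a,w)\,dw\le e\int_0^\infty4we^{-2w}dw=e .
\end{equation}

\begin{prop}\label{barrier}
Let $\varphi\ge1$ be nondecreasing, with $\int_1^\infty dt/(t\varphi(t))<\infty$. Then almost surely
\[
\sup_{t\ge1}\Big(\max_{[0,1]}G_t-t+\frac14\log t-\frac12\log\varphi(t)\Big)<\infty ,
\]
and the same holds for $X$.
\end{prop}

\begin{proof}
We work in the flat case, and may assume $\varphi(t)\le\sqrt t$. Let $b=0$ on $[0,1)$, and $b=\frac14\log2^j-\frac12\log\varphi(2^j)$ on $[2^j,2^{j+1})$. Then $b\ge0$ and $b(n+1)\le b(n)+1$. For $A\ge1$, let $E_n$ be the event that $S_s(h)>b(s)-A$ for all $s\le n$ and $h\in[0,1]$. Let $E_n(h)$ be the same event for a single $h$.

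On $E_n\setminus E_{n+1}$ the field $G$ reaches $n-b(n)+A-1$ during $[n,n+1]$. Apply Doob's inequality to $\one_{E_n}\max_he^{4G_s(h)}$, then \eqref{sob}, and then the independence of $G'_\cdot(h)$ and $G_\cdot(h)$:
\begin{align*}
\PP(E_n\setminus E_{n+1})&\le Ce^{-4(n-b(n)+A)}\int_0^1\E\big[\one_{E_n(h)}e^{4G_{n+1}(h)}(1+|G'_{n+1}(h)|)\big]dh\\
&\le Ce^{2b(n)-2A}\,\Q_{n,0}\big[\one_{E_n(0)}e^{-2(S_n(0)-b(n)+A)}\big].
\end{align*}
Without drift, $E_{2^j}(0)$ has probability at most $CA2^{-j/2}$. By the Markov property at time $2^j$ and \eqref{green}, the sum of these bounds over $n\in[2^j,2^{j+1})$ is at most $CAe^{-2A}/\varphi(2^j)$. Since $\sum_j1/\varphi(2^j)<\infty$, we get $\PP(\bigcap_nE_n)\to1$ as $A\to\infty$. Lemma \ref{coupling} transfers the result to $X$.
\end{proof}

\begin{cor}\label{Zexists}
Almost surely $M_t-t\to-\infty$ and $Z_t$ converges to a limit $Z\in[0,\infty)$. In the flat case, almost surely $\inf_{s,h}S_s(h)>-\infty$ and $\int_0^1S_t\,d\mu_t$ converges, to a limit that is positive whenever $Z$ is.
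\end{cor}

\begin{proof}
Proposition \ref{barrier} with $\varphi(t)=t^{1/4}$ shows that $\min_hS_t(h)\to\infty$ and $M_t-t\to-\infty$. For continuous $f\ge0$ and $A\in\mathbb N$,
\[
\int_0^1f(h)\,(S_t(h)+A)\,\one\Big\{\min_{s\le t}S_s(h)>-A\Big\}\,\mu_t(dh)
\]
is a nonnegative martingale, so it converges. For some random $A$ the indicator is identically $1$. As $\min_hS_t(h)\to\infty$, the choice $f=1$ shows that $\mu_t([0,1])\to0$. A countable dense set of $f$ then shows that the eventually positive measures $S_t\,d\mu_t$ converge weakly. Finally $Z_t=\int(S_t-R_t)e^{2R_t}d\mu_t$, and $R_t$ converges uniformly.
\end{proof}

\subsection{Continuity estimates}
For a path $f:\R\to\R$, put
\[
\|f\|_\omega=\sup_x\omega(x)|f(x)|,\qquad\omega(x)=\min(e^{x/2},e^{-2x}),\qquad\theta_vf=f(\cdot+v).
\]
We call a functional $\Phi$ \emph{local} if it is Lipschitz for $\|\cdot\|_\omega$ and satisfies $\Phi(f+a)=\Phi(f)+a$ for constants $a$. The constants in our estimates depend on $\Phi$ only through its Lipschitz constant and $|\Phi(0)|$. Define
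\[
\Phi_u^\vee(f)=\max\big(\Phi(f),\Phi(\theta_uf)\big),\qquad\Phi_u^\wedge(f)=\inf_{0\le v\le u}\Phi(\theta_vf).
\]
Note that $\Phi_0^\vee=\Phi$, and that $\Phi_u^\wedge$ is local uniformly in $u\le1$. For any functional $\Psi$ we set
\[
f_{t,h}(x)=X_{t+x}(h)-t-x,\qquad\M_t(\Psi)=\sup_{h\in[0,1]}\Psi(f_{t,h})+\frac34\log t .
\]

Our three fields correspond to the probability measures
\begin{equation}\label{rho}
\varrho=\delta_0,\qquad\varrho=e^x\one_{x<0}\,dx,\qquad\varrho=e^{x-e^x}dx
\end{equation}
and the local functionals $\Phi_\varrho(f)=\int(f(x)+x)\,\varrho(dx)$. Indeed
\[
t+\Phi_\varrho(f_{t,h})=\int X_{t+x}(h)\,\varrho(dx)
\]
gives the term of a prime $p\ge3$ the weight $\one_{p\le T}$, $(1-\log p/\log T)_+$ or $p^{-\delta}$ respectively, where $\delta=e^{-t}$. In the third case we take $X$ to be \eqref{euler}. The difference from $\log|\zeta_U(1/2+\delta+ih)|$ is then
\[
\sum_p\sum_{k\ge2}\frac{p^{-\delta}-p^{-k\delta}}k\re\big(U_p^kp^{-k/2-ikh}\big)+O(\delta).
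\]
This is almost surely $O(\delta)$: the terms with $k\ge3$ are bounded absolutely, and $\sum_pU_p^2p^{-s}$ is analytic for $\re s>1/2$. Consequently, in all three cases, almost surely
\begin{equation}\label{identify}
\text{maximum of the field at time }t=m_t+\M_t(\Phi_\varrho)+O(e^{-t}).
\end{equation}

Let $f^L(x)=f(\max(-L,\min(x,L)))$ be the path frozen outside $[-L,L]$. If $0\le u\le L/2$, then $\omega(x-u)\le e^{-|x|/4}$ for $|x|\ge L$. So for large $r$ and $L\ge\max(r,2u)$,
\begin{equation}\label{trunc}
|\Phi_u^\vee(f)-\Phi_u^\vee(f^L)|\le r^{-2}\qquad\text{if }|f(x)|\le r^{10}(1+|x|)\text{ for all }x .
\end{equation}

\begin{lem}\label{cont}
Assume $\|z'\|\le4re^r$. Let $\Phi$ be local and $s\ge r$. Let $Y(h)$ be the value of $\Phi$ on the path $x\mapsto-S_{s+x}(h)$, frozen outside a fixed compact subinterval of $[r-s,\infty)$ that contains $0$. There are random variables $D_s(h)\ge1$ with the following properties.
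\begin{enumerate}
\item[(i)] We have $|Y+S_s|\le\log D_s$. For every $v\in\R$ and every interval $I$ with $|I|\ge e^{-s}$,
\begin{equation}\label{star}
e^{2v}\,\one\{\max_IY>v\}\le\int_ID_s\,\one\{Y>v-1\}\,d\mu_s .
\end{equation}
\item[(ii)] The $L^k$ norm of $D_s(h)$ is at most $C_k(1+r)$ under any probability measure whose density is proportional to a product of at most two factors of the form $e^{2G_{a,a'}(h')}$.
\end{enumerate}
In particular, for $|I|\ge e^{-s}$,
\begin{equation}\label{crude}
\PP(\max_IY>v)\le C(1+r)e^{-2v}\mu_r(I).
\end{equation}
Moreover, if $|I|\ge e^{-r}$ and $t\ge r+1$, then
\begin{equation}\label{crude2}
\PP\Big(\min_{r\le s\le t}\min_IS_s\le-v\Big)\le C(1+r)\,t\,e^{-2v}\mu_r(I).
\end{equation}
\end{lem}

\begin{proof}
Put
\[
\Delta=\sup_{x\ge r-s}\omega(x)|S_{s+x}(h)-S_s(h)|,\qquad\Delta_1=e^{-s}\sup_{x\ge r-s}\omega(x)|S'_{s+x}(h)| .
\]
Since $\omega$ decreases away from $0$, we have $|Y+S_s|\le C(1+\Delta)$, and $Y$ is Lipschitz with $|Y'|\le Ce^s\Delta_1$ almost everywhere. Applying \eqref{sob} to $(e^{2Y}-e^{2v-2})_+$ gives (i) with $D_s=Ce^{C\Delta}(1+\Delta_1)$.

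A density as in (ii) shifts $G_v(h)$ by a deterministic function that is $2$-Lipschitz in $v$ and has $h$-derivative $O(e^v)$. So $\Delta$ has uniform Gaussian tails. Doob's inequality up to each time $s+i$, $i\in\mathbb N$, shows that $\Delta_1$ has $L^k$ norm at most $C_k(1+r)$. This proves (ii), and \eqref{crude} follows by taking expectations in \eqref{star}.

In the same way, the submartingale $\max_Ie^{s-2S_s}$ has mean at most $C(1+r)e^s\mu_r(I)$. Doob's inequality on each unit time interval gives \eqref{crude2}.
\end{proof}

\subsection{Large deviation estimates}
In this subsection and the next, $r$ is a large integer, $\Phi$ is local, and
\begin{equation}\label{params}
g=(\log r)^2,\qquad r\le L\le r^2,\qquad\eta=L^{-11},\qquad\Psi=\Phi_u^\vee\ \text{ with }0\le u\le L/2 .
\end{equation}
The contribution of the last $L$ scales is described by the flat case. For an interval $J\subset\R$ of length $\eta$, let
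\[
\xi_J=\max_{h\in J}\Psi\big((x\mapsto G_{L+x}(h)-L-x)^L\big),\qquad\xi=\xi_{[0,\eta]},\qquad q(v)=\eta^{-1}e^{2v}\,\PP(\xi>v),
\]
\begin{equation}\label{kappaL}
\kappa_L(\Psi)=\frac4{\sqrt\pi}\int_0^\infty vq(v)\,dv=\frac4{\sqrt\pi\,\eta}\,\E\int_0^{\xi_+}ve^{2v}\,dv .
\end{equation}
These objects do not depend on $r$.

\begin{lem}\label{cell}
We have $q\le C$, and for $k=0,1,2,3$,
\begin{equation}\label{moments}
\int_{-2g}^\infty(|v|+g)^kq(v)\,dv\le Cr^{1/100}L^{(k-1)/2}.
\end{equation}
If $J$ and $J'$ have disjoint interiors, then for all $v,v'$,
\begin{equation}\label{twocells}
\PP(\xi_J>v,\ \xi_{J'}>v')\le CLe^{-2v-2v'}.
\end{equation}
\end{lem}

\begin{proof}
By a union bound we may treat separately the two terms in the definition of $\Phi^\vee_u$. Each is a field $Y$ as in the flat case of Lemma \ref{cont}, with $s=L$ or $s=L+u$. By \eqref{star},
\[
q(v)\le\Q\big[D_s\,\one\{S_s<1-v+\log D_s\}\big].
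\]
Thus $q\le C$. Under $\Q$ the variable $S_s$ is a centered Gaussian of variance $s/2$, so Cauchy--Schwarz also gives $q(v)\le Ce^{-cv}$ for $v\ge L$.

Let $-2g\le v\le L$. By \eqref{crude2}, the event that $S$ reaches $-v-3g$ somewhere on $[0,s]\times[0,1]$ contributes at most $CL\eta^{-1}e^{-6g}$ to $q(v)$, which is negligible. Off this event, we may add to the last display the condition that the path of $S$ stays above $-v-3g$. The contribution of $\{D_s>r^{1/200}\}$ is negligible, since all moments of $D_s$ are bounded. By \eqref{ballot}, what remains is at most
\[
r^{1/200}\int_0^{4g}p_s(v+3g,w)\,dw\le Cr^{1/200}g^2(v+3g)L^{-3/2}e^{-v^2/(4L)}.
\]
Integration in $v$ gives \eqref{moments}.

For $s,s'\le2L$, splitting the scales at $\log_+(1/|h-h'|)$ and using \eqref{cov} gives
\[
\exp\big(4\Cov(G_s(h),G_{s'}(h'))\big)\le C\min\big(e^{4L},1+|h-h'|^{-2}\big).
\]
By \eqref{star} and Lemma \ref{cont}(ii), the left side of \eqref{twocells} is at most $Ce^{-2v-2v'}$ times the integral of this bound over $J\times J'$. That integral is $O(L)$, even for adjacent intervals.
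\end{proof}

\subsection{Poisson approximation}
We call a profile $z$ at time $r$ \emph{admissible} if
\[
\|z\|\le4r,\qquad\|z'\|\le4re^r,\qquad W:=\mu_r([0,1])\le r^{-2/5},\qquad Z[z]:=\int_0^1z_+\,d\mu_r\le r^{1/10}.
\]
Let $K=r^{100}$. Cut $[0,1]$ into equal intervals of length between $Ke^{-r}$ and $2Ke^{-r}$, numbered from left to right. For some residue class modulo $K$, the corresponding intervals have total $\mu_r$-mass at most $W/K$. We call these the \emph{gaps}, and the components of their complement the \emph{blocks}. There are at most $e^r$ blocks, each of length between $Ke^{-r}$ and $2K^2e^{-r}$. For a block $B$, put
\[
Y_t(h)=\Psi\big((x\mapsto-S_{t+x}(h))^L\big),\qquad E_B(t,y)=\Big\{\max_BY_t>y-\frac34\log t\Big\}.
\]

\begin{prop}\label{intensity}
Uniformly over admissible $z$, the parameters \eqref{params}, $t\in[r^4,r^8]$ and $e^{2|y|}\le2r^{1/50}$,
\begin{equation}\label{int1}
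\sum_B\PP(E_B(t,y))=\kappa_L(\Psi)Z[z]e^{-2y}+O(r^{-1/3}),\qquad\max_B\PP(E_B(t,y))=O(r^{-1/3}).
\end{equation}
If also $u=0$, $L=r$, $r^4\le s\le t-2r$ and $e^{2|y'|}\le2r^{1/50}$, then
\begin{equation}\label{int2}
\sum_B\PP\big(E_B(s,y')\cap E_B(t,y)\big)=O(r^{-1/3}).
\end{equation}
\end{prop}

\begin{proof}
Put $n=t-L$ and $b=\frac34\log t-y$, so that $1\le b\le7\log r$.

\emph{Step 1: reduction to a count.}
Tile each block from the left by \emph{cells} $J$ of length $\ell=\eta e^{-n}$, with left endpoints $h_J$. The part of a block that is left over lies in an interval of length $\ell\ge e^{-t}$. By \eqref{crude}, $Y_t$ exceeds $-b$ there with probability at most $Cre^{2b}\ell e^{9r}\le e^{-r^2}$.

By Dudley's bound and the Borell--TIS inequality, the event
\begin{equation}\label{Omega}
\sup_{r\le s\le2r^8}\big(\|S_s\|+e^{-s}\|S_s'\|\big)\le r^{10}
\end{equation}
has probability at least $1-e^{-r^2}$. On this event $S_n$ varies by at most $\eta r^{10}\le1/r$ on a cell. Since $\Psi$ commutes with constants, it follows that
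\[
\Big|\max_JY_t-\big(\xi_J-S_n(h_J)\big)\Big|\le\frac1r,\qquad\text{where }\ \xi_J:=\max_J(Y_t+S_n).
\]
The variables $\xi_J$ are independent of the field up to time $n$. By scaling, they are distributed as those of Lemma \ref{cell}.

Let $N_B^\pm$ be the number of cells $J\subset B$ such that
\[
\min_{r\le s\le n}S_s(h_J)>\mp g\qquad\text{and}\qquad\xi_J>S_n(h_J)-(b\pm1/r).
\]
Then $N_B^-\le N_B^+$. By \eqref{crude2}, $S$ reaches $-g$ on $[r,n]\times B$ with probability at most $Cr^9e^{-2g}\mu_r(B)$. Hence
\begin{equation}\label{sandwich}
\{N_B^-\ge1\}\subset E_B(t,y)\subset\{N_B^+\ge1\}
\end{equation}
outside events whose probabilities have a negligible sum over $B$.

\emph{Step 2: the first moment.}
Write $\gamma=\mp g$, $b'=b\pm1/r$ and $\tau=n-r$. Changing the measure to $\Q_{n,h_J}$, we find that a cell is counted in $N_B^\pm$ with probability
\begin{multline*}
\int e^{2w-2z(h_J)-\tau}p_\tau(z(h_J)-\gamma,w-\gamma)\,\PP(\xi>w-b')\,dw\\
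=\ell\,e^{r-2z(h_J)}e^{2b'}\int p_\tau(z(h_J)-\gamma,v+b'-\gamma)\,q(v)\,dv .
\end{multline*}
We have $|b'-\gamma|\le2g$, $|z-\gamma|\le5r$ and $\tau\ge r^4/2$. By \eqref{ballot} and \eqref{moments}, the last integral equals
\[
\tau^{-3/2}(z(h_J)-\gamma)_+\big(\kappa_L(\Psi)+O(gr^{-0.49})\big),\qquad\text{and}\quad\kappa_L(\Psi)\le Cr^{0.01}.
\]
Next, $e^{2b'}\tau^{-3/2}=e^{-2y}(1+O(1/r))$. Since $\ell\le e^{-r^4/2}$ and the gaps have mass at most $W/K$,
\[
\sum_J\ell\,e^{r-2z(h_J)}(z(h_J)-\gamma)_+=Z[z]+O(gW+1/r).
\]
By admissibility and the bound on $y$, we obtain for both signs
\begin{equation}\label{first}
\sum_B\E N_B^\pm=\kappa_L(\Psi)Z[z]e^{-2y}+O(gr^{-0.37}).
\end{equation}

\emph{Step 3: a two-point bound.}
Let
\[
V_B=\sum_{J\subset B}e^{-2S_n(h_J)}\,\one\Big\{\min_{r\le s\le n}S_s(h_J)>g\Big\}.
\]
For any $j\in[r,n]$, the term of $J$ is at most
\begin{equation}\label{term}
e^{-2g}e^{j-n}\cdot e^{2G_{j,n}(h_J)-(n-j)}.
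\end{equation}
The choice $j=r$ gives $\E V_B\le r^Ce^{-2g}$. We claim that also, for $h\in B$ and $r\le s\le n$,
\begin{equation}\label{twopoint}
\E\big[V_B\,D_s(h)\,e^{s-2S_s(h)}\big]\le r^Ce^{-2g}e^{r-2z(h)}.
\end{equation}
To see this, let $j=j_J$ be the point of $[r,n]$ nearest to $\log(1/|h-h_J|)$. By \eqref{cov}, the covariance of $G_{j,n}(h_J)$ and $G_{r,s}(h)$ is at most $1$. By \eqref{term} and Lemma \ref{cont}(ii), the cell $J$ therefore contributes at most $Cre^{-2g}e^{j_J-n}e^{r-2z(h)}$. The claim follows from
\[
\sum_{J\subset B}e^{j_J-n}\le\sum_{J\subset B}\Big(e^{r-n}+\min\Big(1,\frac{e^{-n}}{|h-h_J|}\Big)\Big)\le C\eta^{-1}(K^2+n).
\]

\emph{Step 4: conclusion.}
Condition on the field up to time $n$ and apply Lemma \ref{cell}. This shows that $\E N_B^-\le Ce^{2b}\E V_B$ is negligible. Together with \eqref{twopoint} for $s=n$, it also gives
\[
\E[N_B^-(N_B^--1)]\le CLe^{4b}\sum_{J\subset B}\E\big[V_Be^{-2S_n(h_J)}\big]\le r^Ce^{-2g}\mu_r(B).
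\]
Since $\PP(N\ge1)\ge\E N-\E[N(N-1)]$ for integer $N\ge0$, the first part of \eqref{int1} follows from \eqref{sandwich} and \eqref{first}. The second part follows from $\E N_B^+\le\E N_B^-+\sum_{B'}\E[N_{B'}^+-N_{B'}^-]$.

By \eqref{sandwich} and \eqref{first}, the left side of \eqref{int2} is at most $\sum_B\E[\one_{E_B(s,y')}N_B^-]+O(r^{-1/3})$. The event $E_B(s,y')$ is determined by time $s+r\le n$. Conditioning as above, and then using \eqref{star} and \eqref{twopoint}, we get
\[
\E\big[\one_{E_B(s,y')}N_B^-\big]\le r^C\,\E\Big[V_B\int_BD_s\,d\mu_s\Big]\le r^Ce^{-2g}\mu_r(B).
\]
The sum over $B$ is negligible.
\end{proof}

The \emph{reference profile} is the constant $z\in[r/2,r]$ with $ze^{r-2z}=1$. It is admissible, and $Z[z]=1$.

\begin{cor}\label{limit}
The limit $\kappa(\Psi)=\lim_{L\to\infty}\kappa_L(\Psi)$ exists and is finite. In the setting of Proposition \ref{intensity},
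\begin{equation}\label{int3}
\sum_B\PP(E_B(t,y))=\kappa(\Psi)Z[z]e^{-2y}+O(r^{-1/5}).
\end{equation}
On local functionals, $\kappa$ is nondecreasing and convex, and $\kappa(\Phi+a)=e^{2a}\kappa(\Phi)$ for $a\in\R$.
\end{cor}

\begin{proof}
Let $L,L'\in[r,r^2]$ be at least $2u$. On the event \eqref{Omega}, the corresponding fields $Y_t$ differ by at most $r^{-2}$, by \eqref{trunc}. So \eqref{int1} for the reference profile gives $\kappa_L(\Psi)-\kappa_{L'}(\Psi)=O(r^{-1/3})$. Iterating along $r,r^2,r^4,\dots$ shows that the limit exists, and that $\kappa_L(\Psi)=\kappa(\Psi)+O(r^{-1/3})$. Since $Z[z]e^{-2y}\le2r^{0.12}$, we get \eqref{int3}. Monotonicity and convexity are inherited from the last expression in \eqref{kappaL}. The final identity follows from \eqref{int3} by shifting $y$.
\end{proof}

We now return to the primes. Let $\A_r\in\F_r$ be the event that $z=r-X_r$ is admissible and $\sup_{s\le r}\|X_s\|\le3r$. Write $Z_r^+=Z[r-X_r]$.

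\begin{lem}\label{adm}
We have $\PP(\A_r)\ge1-Cr^{-1/300}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{coupling} with $n=r$ and with $n=\lfloor(\log r)/300\rfloor$. Outside an event of probability $Cr^{-1/300}$, the required bounds on $X$ and $X'$ hold and $e^{2\|R_r\|}\le Cr^{0.04}$.

In the flat case, \eqref{crude2} shows that $S>-g$ on $[0,r]\times[0,1]$ outside an event of negligible probability. Restricted to this good event, $\mu_r([0,1])$ has mean at most $Cg/\sqrt r$, and $\int(S_r+g)\,d\mu_r$ has mean at most $g$. By Markov's inequality, neither exceeds its bound by a factor $r^{0.04}$, except with probability $2r^{-0.04}$. For the profile $z=S_r-R_r$ we then have $W\le Cgr^{-0.42}$ and $Z[z]\le Cgr^{0.08}$.
\end{proof}

\begin{prop}\label{void}
Let $\Phi$ be local. On $\A_r$, uniformly for $t\in[r^4,r^8]$, $0\le u\le2r$ and $e^{2|y|}\le r^{1/50}$,
\begin{equation}\label{void1}
\PP\big(\M_t(\Phi_u^\vee)\le y\mid\F_r\big)=\exp\big(-\kappa(\Phi_u^\vee)Z_r^+e^{-2y}+O(r^{-1/5})\big)+O(r^{-50}).
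\end{equation}
If also $r^4\le s\le t-2r$ and $e^{2|y'|}\le r^{1/50}$, then
\begin{multline}\label{void2}
\PP\big(\M_s(\Phi)\le y',\ \M_t(\Phi)\le y\mid\F_r\big)\\
=\exp\big(-\kappa(\Phi)Z_r^+(e^{-2y'}+e^{-2y})+O(r^{-1/5})\big)+O(r^{-50}).
\end{multline}
\end{prop}

\begin{proof}
Take $z=r-X_r$ and $L=4r$. By Lemma \ref{coupling}, the event
\begin{equation}\label{future}
\|R_v-R_r\|\le e^{-r}\quad\text{and}\quad\|X_v-X_r\|\le7v\qquad\text{for all }v\ge r
\end{equation}
is independent of $\F_r$ and has probability $1-O(e^{-r})$. On this event \eqref{trunc} applies to the paths $f_{t,h}$, so
\[
\M_t(\Phi_u^\vee)=\max_{[0,1]}Y_t+\frac34\log t+O(r^{-2}).
\]
By \eqref{crude}, $Y_t$ exceeds $y-1-\frac34\log t$ on some gap with probability at most $Cr^{14}W/K$. By Lemma \ref{decouple}, the blocks can be made independent at the cost of changing $Y_t$ by $O(r^{-2})$. Hence, up to an error $O(r^{-50})$, the probability in \eqref{void1} lies between the two products
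\[
\prod_B\big(1-\PP(E_B(t,y\pm1/r))\big).
\]
By \eqref{int1}, the probabilities in either product have sum $O(r^{0.13})$ and maximum $O(r^{-1/3})$. The sum of their squares is thus $O(r^{-1/5})$. Taking logarithms and using \eqref{int3} proves \eqref{void1}.

For \eqref{void2}, take $L=r$ and apply the same argument to the events $E_B(s,y')\cup E_B(t,y)$. The sum of their probabilities is given by \eqref{int3} and \eqref{int2}.
\end{proof}

\subsection{The constants and the random shift}
Let $r_k=2^{2^k}$, so that $r_{k+1}=r_k^2$. The intervals $[r_k^4,r_k^8)$ partition a half-line. By Lemma \ref{adm}, almost surely $\A_{r_k}$ holds for all large $k$.

\begin{lem}\label{positive}
We have $\kappa(\Phi)>0$ for every local $\Phi$. Almost surely $Z>0$ and
\begin{equation}\label{rate}
Z_{r_k}^+=Z+O(r_k^{-1/900}).
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi_*(f)=f(0)$ and $\kappa_*=\kappa(\Phi_*)$, so that $\M_t(\Phi_*)=M_t-m_t$. If $\kappa_*=0$, then \eqref{void1} with $t=r^4$ gives $\PP(M_t\le m_t-\frac1{100}\log r)\to1$. This contradicts Theorem A, so $\kappa_*>0$. For any local $\Phi$, the functional $2\Phi_*-\Phi$ is local as well. By Corollary \ref{limit},
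\[
2\kappa_*\le e^{2a}\kappa(\Phi)+e^{-2a}\kappa(2\Phi_*-\Phi)\qquad\text{for all }a\in\R.
\]
Taking $a$ large shows that $\kappa(\Phi)>0$.

Put $v_k=\exp(-\kappa_*Z_{r_k}^+)$. The time $t=r_k^8=r_{k+1}^4$ is allowed in \eqref{void1} for both $r_k$ and $r_{k+1}$. Choose $e^{-2y}=i\in\{1,2\}$. The tower property and Lemma \ref{adm} give
\[
\E\big|\E[v_{k+1}^i\mid\F_{r_k}]-v_k^i\big|\le Cr_k^{-1/300}.
\]
Therefore
\[
\E(v_{k+1}-v_k)^2=\E[v_{k+1}^2-v_k^2]-2\E[v_k(v_{k+1}-v_k)]\le Cr_k^{-1/300}.
\]
By Borel--Cantelli, $|v_{k+1}-v_k|\le r_k^{-1/900}$ for all large $k$. By Corollary \ref{Zexists}, $Z_r^+=Z_r$ for large $r$, and $Z_r\to Z<\infty$. This proves \eqref{rate}.

Finally take $r=r_k$, $t=r^4$ and $y=-\frac1{2000}\log r$. On $\{Z=0\}$, \eqref{rate} and \eqref{void1} show that $\PP(M_t\le m_t+y\mid\F_r)\to1$. By Theorem A, the mean of this conditional probability tends to $0$. So $\PP(Z=0)=0$.
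\end{proof}

The limit law \eqref{law} now follows by taking expectations in \eqref{void1}. The last lemma of this section measures how fast the high points are renewed. It is the only place where the sharp and the gradual cutoffs behave differently.

\begin{lem}\label{renew}
Let $\varrho$ be one of the measures \eqref{rho}, and write $\Phi=\Phi_\varrho$ and $\kappa=\kappa(\Phi)$. Let $d=2$ if $\varrho=\delta_0$, and $d=1$ otherwise. Then
\begin{enumerate}
\item[(i)] $\kappa(\Phi_u^\vee)\to2\kappa$ as $u\to\infty$;
\item[(ii)] $\kappa(\Phi_u^\vee)\ge\kappa\,(1+c\min(u^{1/d},1))$ for all $u>0$;
\item[(iii)] $\kappa(\Phi_u^\wedge)\ge\kappa\,(1-Cu^{1/d})$ for $0<u\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the reference profile, with $t=r^4$ and $y=0$. Let $u\le3r$, and take $L=r^2$ for $\Phi^\vee_u$ and $L=r$ for $\Phi$. On the event \eqref{Omega}, and up to shifts of $y$ by $O(1/r)$, the event $E_B$ for $\Phi_u^\vee$ is the union of the events $E_B$ for $\Phi$ at times $t$ and $t+u$. With $r=\lfloor u/2\rfloor$, \eqref{int3} and \eqref{int2} give $\kappa(\Phi_u^\vee)=2\kappa+O(u^{-1/5})$. This is (i).

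For any events, $A_m\setminus A_0\subset\bigcup_{j<m}(A_{j+1}\setminus A_j)$. Apply this to the events $E_B$ for $\Phi$ at the times $t+ju$, sum over $B$, and let $r\to\infty$ with $u$ and $m$ fixed. By \eqref{int3},
\[
\kappa(\Phi_{mu}^\vee)-\kappa\le m\big(\kappa(\Phi_u^\vee)-\kappa\big).
\]
By (i), the left side is at least $\kappa/2$ for $m=\lceil C/u\rceil$. This proves (ii) when $d=1$, and also when $d=2$ and $u\ge1$.

Suppose $d=1$. The density of $\varrho$ satisfies $\int|\varrho(x-v)-\varrho(x)|\,\omega(x)^{-1}dx\le Cv$ for $0\le v\le1$. Hence $\Phi_u^\wedge\ge\Phi-u\Theta$, where $\Theta(f)=C\|f-f(0)\|_\omega$. The functional $\Phi+a\Theta$ is local for every real $a$. By monotonicity and convexity,
\[
\kappa(\Phi_u^\wedge)\ge\kappa(\Phi-u\Theta)\ge\kappa-u\big(\kappa(\Phi+\Theta)-\kappa\big),
\]
which is (iii).

Suppose $d=2$ and $u\le1$. Let $\xi$ and $q$ refer to $\Phi$, and let $h_*$ be the leftmost maximizer of $G_L$ on $[0,\eta]$. Then $w(v)=G_{L,L+v}(h_*)-v$ is a Brownian motion with drift $-1$, independent of $\xi$. Put $\chi=w(u)_+$ if $\Psi=\Phi_u^\vee$, and $\chi=\min_{[0,u]}w$ if $\Psi=\Phi_u^\wedge$. Evaluating at $h_*$ shows that the variable corresponding to $\xi$ for $\Psi$ is at least $\xi+\chi$. So
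\[
\kappa_L(\Psi)\ge\frac4{\sqrt\pi}\,\E\Big[e^{2\chi}\int_0^\infty(v+\chi)_+\,q(v)\,dv\Big]\ge\kappa_L(\Phi)\,\E e^{2\chi}-C\int_0^\infty q(v)\,dv .
\]
By \eqref{moments}, the last integral tends to $0$ as $L\to\infty$. Finally, $\E e^{2\chi}\ge1+2\E\chi$, which is at least $1+c\sqrt u$ in the first case and $1-C\sqrt u$ in the second.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{proofs}
The assertions about $Z$ are contained in Corollary \ref{Zexists} and Lemma \ref{positive}. We treat the three fields together. Let $\varrho$, $\Phi$, $\kappa$ and $d$ be as in Lemma \ref{renew}, and put $M_t^\varrho=m_t+\M_t(\Phi)$. We prove every inequality for $M^\varrho_t$ with a margin of at least $c/\log t$, which absorbs the error in \eqref{identify}.

We use L\'evy's form of the Borel--Cantelli lemma: if $(\mathcal G_j)$ is a filtration and $E_j\in\mathcal G_{j+1}$, then almost surely on $\{\sum_j\PP(E_j\mid\mathcal G_j)=\infty\}$ infinitely many $E_j$ occur.

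\subsection{Proof of the upper test}
It suffices to show that
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\Big(M_t^\varrho-t+\frac14\log t-\frac12\log\varphi(t)\Big)
\end{equation}
is almost surely less than $+\infty$ in the convergent case, and greater than $-\infty$ in the divergent case. Indeed, we can then apply this to a nondecreasing $\varphi_1$ of the same type, with $\varphi_1/\varphi\to0$ or $\varphi_1/\varphi\to\infty$ respectively. In the first case take $1/\varphi_1(t)=\sum_m1/\varphi(\max(t,t_m))$, with $t_m$ increasing rapidly; this works because $\log t=o(\varphi(t))$. In the second take $\varphi_1(t)=\varphi(t)\big(1+\int_1^tds/(s\varphi(s))\big)$.

\emph{The convergent case.}
We have $M_t^\varrho\le\int M_{t+x}\,\varrho(dx)$. The range $|x|>t/2$ contributes $o(1)$. On the remaining range, apply Proposition \ref{barrier} to $t\mapsto\varphi(\max(1,t/2))$. This shows that \eqref{limsup} is less than $+\infty$.

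\emph{The divergent case.}
We work with $S_s=s-G_s$. Let $r$ run through the powers of $4$ for which $\varphi(4r)\le\sqrt r$. The discarded terms are summable, so $\sum_r1/\varphi(4r)=\infty$. For $\e\in(0,1)$ put
\[
b=\frac14\log r-\frac12\log\varphi(4r)\in[0,\log r],\qquad H=\big\{h\in[0,1]:\ \e\sqrt r\le S_r(h)-b\le\sqrt r/\e\big\}.
\]
Let $\mathcal B_r\in\F_r$ be the event that $\mu_r(H)\ge\e^2/\sqrt r$. For integers $n\in[2r,3r]$, let $Y_n(h)=\Phi((x\mapsto-S_{n+x}(h))^r)$. These fields are $\F_{4r}$-measurable.

\begin{lem}\label{mass}
For every $\delta>0$ there is $\e$ such that $\PP(\mathcal B_r)\ge1-\delta$ for all large $r$.
\end{lem}

\begin{proof}
By Corollary \ref{Zexists} and Lemma \ref{positive}, there is $A$ such that, with probability at least $1-\delta/3$, we have $\inf_{s,h}S_s(h)>-A$ and $\lim_t\int S_t\,d\mu_t>2/A$. Restricted to this event, $\int_{H^c}(S_r+A)\,d\mu_r$ has mean at most
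\[
\int wp_r(A,w)\,\one\big\{w-A-b\notin[\e\sqrt r,\sqrt r/\e]\big\}\,dw .
\]
By \eqref{ballot}, this tends to $0$ as $r\to\infty$ and then $\e\to0$. So for small $\e$ and large $r$, we have $\int_H(S_r+A)\,d\mu_r\ge1/A\ge2\e$ with probability at least $1-\delta$. It remains to note that $S_r+A\le2\sqrt r/\e$ on $H$.
\end{proof}

\begin{lem}\label{second}
There are $c,C_0>0$, depending on $\e$, such that on $\mathcal B_r$, for large $r$,
\[
\PP\Big(\max_{2r\le n\le3r}\max_{[0,1]}Y_n\ge-b-C_0\ \Big|\ \F_r\Big)\ge\frac c{\varphi(4r)}.
\]
\end{lem}

\begin{proof}
All probabilities are conditional on $\F_r$, and constants may depend on $\e$. For $h\in H$, let $A_n(h)$ be the event that
\[
S_s(h)-b\ge\big((n-s)^{1/8}-C_0\big)_+\ \text{ for }r\le s\le n,\qquad S_n(h)\le b+1,\qquad Y_n(h)\ge-b-C_0 .
\]
Let $\widehat A_n(h)$ be the larger event that $\min_{r\le s\le n}S_s(h)\ge b-2$ and $S_n(h)\le b+3$. We first show that, for $C_0$ large,
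\begin{equation}\label{onepoint}
\frac cr\,e^{2b}e^{r-2S_r(h)}\le e^n\PP(A_n(h))\le e^n\PP(\widehat A_n(h))\le\frac Cr\,e^{2b}e^{r-2S_r(h)}.
\end{equation}
This amounts to saying that both events have $\Q_{n,h}$-probability of order $1/r$. Put $a=S_r(h)-b$ and $\tau=n-r$. The upper bound follows from \eqref{ballot}. Also $\int_0^1p_\tau(a,w)\,dw\ge c/r$. So it suffices to show that $A_n(h)$ has probability at least $1/2$ given that $S_\cdot(h)-b$ stays positive on $[r,n]$ and ends at $w\in(0,1)$.

Under this conditioning, the path run backwards is a three-dimensional Bessel bridge. Its law is a mixture of laws of $|\Gamma|$, where $\Gamma$ is a Brownian bridge of duration $\tau$ in $\R^3$ from a point of norm $w$ to a point of norm $a$. For integers $1\le i<\tau$, the density of $\Gamma_i$ on the ball of radius $2(i+1)^{1/8}$ about $0$ is at most $Ci^{-3/2}$. For $i\le\tau/2$ this holds because the variance is of order $i$. For $i>\tau/2$ it holds because the mean is at distance at least $a/4$ from the ball, so that the density there is $O(a^{-3})$. The oscillation of $\Gamma$ on a unit interval has Gaussian tails. Hence
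\[
\PP\Big(\min_{[i,i+1]}|\Gamma|\le(i+1)^{1/8}\Big)\le Ci^{-9/8}.
\]
This is summable, so the first condition in $A_n(h)$ fails with probability at most $1/4$ if $C_0$ is large. The increments of $S_\cdot(h)$ before time $n$ are dominated by those of $\Gamma$, and after time $n$ they are Brownian with drift $1$. Since $\Phi$ is local, $|Y_n(h)+S_n(h)|$ has bounded conditional mean. So the third condition also fails with probability at most $1/4$ if $C_0$ is large. This proves \eqref{onepoint}.

Now put
\[
N=\sum_{n=2r}^{3r}e^n\int_H\one_{A_n(h)}\,dh,\qquad\Lambda=e^{2b}\mu_r(H).
\]
By \eqref{onepoint}, $\E N\ge c\Lambda$. For the second moment, consider $n\le n'$ and $h,h'\in H$. If $|h-h'|\ge Ke^{-r}$, then Lemma \ref{decouple} gives
\[
\PP(A_n(h)\cap A_{n'}(h'))\le\PP(\widehat A_n(h))\,\PP(\widehat A_{n'}(h'))+e^{-r^2}.
\]
These pairs contribute at most $C\Lambda^2+e^{-r}$ to $\E N^2$.

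Otherwise, let $j$ be the point of $[r,n]$ nearest to $\log(1/|h-h'|)$. On $A_{n'}(h')$ we have $S_j(h')-S_{n'}(h')\ge(n'-j)^{1/8}-C_0-1$, so
\[
e^{n'}\one_{A_{n'}(h')}\le Ce^{j-2(n'-j)^{1/8}}\cdot e^{2G_{j,n'}(h')-(n'-j)}.
\]
The last factor is a probability density. By \eqref{cov}, it shifts the path $(S_s(h))_{s\le n}$ by at most $2$, and not at all if $j=n$. Therefore
\[
e^{n'}\PP(A_n(h)\cap A_{n'}(h'))\le Ce^{j-2(n'-j)^{1/8}}\,\PP(\widehat A_n(h)).
\]
The integral of $e^{j-2(n'-j)^{1/8}}$ over these $h'$ is at most
\[
2Ke^{-2(n'-r)^{1/8}}+2\int_r^ne^{-2(n'-j)^{1/8}}dj+2e^{-2(n'-n)^{1/8}},
\]
and the sum of this over $n'\ge n$ is bounded. By \eqref{onepoint}, these pairs contribute at most $C\Lambda$.

On $\mathcal B_r$ we have $\Lambda\ge\e^2/\varphi(4r)\ge\e^2/\sqrt r$. Thus $\PP(N>0)\ge(\E N)^2/\E N^2\ge c\min(\Lambda,1)$, which proves the lemma.
\end{proof}

Fix $\delta>0$, and take $\e$ from Lemma \ref{mass}. On the event that $\sum_r\one_{\mathcal B_r}/\varphi(4r)<\infty$, the averages of $\one_{\mathcal B_r^c}$ with weights $1/\varphi(4r)$ tend to $1$. By Fatou's lemma, this event has probability at most $\delta$. By L\'evy's lemma, the event in Lemma \ref{second} therefore occurs for infinitely many $r$ with probability at least $1-\delta$. By Lemma \ref{coupling} and \eqref{trunc}, each occurrence with $r$ large yields $n\in[2r,3r]$ such that
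\[
M_n^\varrho\ge n-b-C_0-\sup_s\|R_s\|-1 .
\]
Since $b\le\frac14\log n-\frac12\log\varphi(n)$ and $\delta$ is arbitrary, \eqref{limsup} is almost surely greater than $-\infty$. This completes the proof of \eqref{uppertest} for the three fields.

\subsection{Proof of the lower test}
The criterion to be proved is the convergence of $\int_1^\infty\varphi^de^{-\varphi}\,dt$. Here $r$ runs through the sequence $(r_k)$. Put
\[
\A_r'=\A_r\cap\{1/\log r\le Z_r^+\le\log r\},\qquad y_r(\lambda)=\frac12\log\frac{\kappa Z_r^+}\lambda .
\]
By Lemma \ref{positive}, almost surely $\A_r'$ holds for all large $r$, and
\begin{equation}\label{level}
y_r(\lambda)=\frac12\log\frac{\kappa Z}\lambda+O(r^{-1/900}).
\end{equation}
On $\A_r'$, Proposition \ref{void} applies to the $\F_r$-measurable levels $y_r(\lambda)$ with $1\le\lambda\le24\log r$.

\emph{The convergent case.}
Replacing $\varphi(t)$ by $\min(\varphi(t),2\log t)$ for large $t$ raises the level in \eqref{lowertest} and keeps the integral finite. So we may assume $\varphi(t)\le2\log t$. Convergence forces $\varphi\to\infty$, and $x^de^{-x}$ decreases for $x\ge2$. Hence $\sum_i\varphi(i)^de^{-\varphi(i)}<\infty$.

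For each integer $i\in[r^4,r^8)$, cut $[i,i+1]$ into $\lceil\varphi(i)^d\rceil$ intervals $[t,t+u]$ of equal length. Put $y=y_r(\varphi(i)-1)$. If $\M_s(\Phi)\le y$ for some $s\in[t,t+u]$, then $\M_t(\Phi_u^\wedge)\le y$. Apply \eqref{void1} to the local functional $\Phi_u^\wedge$, and use Lemma \ref{renew}(iii). On $\A_r'$, this event has conditional probability at most
\[
C\exp\Big(-(\varphi(i)-1)\Big(1-\frac C{\varphi(i)}\Big)\Big)+Cr^{-50}\le Ce^{-\varphi(i)}.
\]
These bounds are summable over all the intervals. By Borel--Cantelli and \eqref{level}, almost surely for all large $s$,
\[
M_s^\varrho-m_s>\frac12\log\frac{\kappa Z}{\varphi(s)}+\frac c{\log s}.
\]

\emph{The divergent case.}
Replacing $\varphi(t)$ by $\max(\varphi(t),\frac12\log t)$ lowers the level, and the integral remains infinite. Indeed, if the two functions differ at $t$, then the new one is at most $\frac12\log t$ on $[1,t]$, so its integral is at least $(t-1)/\sqrt t$. We may thus assume $\varphi(t)\ge\frac12\log t$.

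Put $\lambda_i=\varphi(i+1)+1$. Then $\sum_i\lambda_i^de^{-\lambda_i}=\infty$, and this remains true if we keep only the integers $i$ with $\lambda_i\le3\log i$. For each such $i\in[r^4,r^8)$, take the points $i+j/\lceil\lambda_i^d\rceil$, $0\le j<\lceil\lambda_i^d\rceil$, and set $\lambda_t=\lambda_i$ at each of them. Call the resulting set $\mathcal T_r$. Its points are at least $c(\log r)^{-d}$ apart. On $\mathcal T_r$ the function $\lambda_t$ is nondecreasing, and $2\log r\le\lambda_t\le24\log r$. Put
\[
E_t=\{\M_t(\Phi)\le y_r(\lambda_t)\},\qquad\Sigma_r=\sum_{t\in\mathcal T_r}e^{-\lambda_t},\qquad\text{so that }\sum_r\Sigma_r=\infty .
\]

We work on $\A_r'$, and write $\PP_r=\PP(\,\cdot\mid\F_r)$. Since $e^{-\lambda_t}\ge r^{-24}$, Proposition \ref{void} gives
\[
\PP_r(E_t)\ge ce^{-\lambda_t},\qquad\PP_r(E_s\cap E_t)\le Ce^{-\lambda_s-\lambda_t}\quad\text{if }t-s\ge2r .
\]
If $0<u=t-s<2r$, then $E_s\cap E_t\subset\{\M_s(\Phi_u^\vee)\le y_r(\lambda_s)\}$. So by \eqref{void1},
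\begin{equation}\label{near}
\PP_r(E_s\cap E_t)\le Ce^{-\lambda_s}\Big[\exp\Big(-\lambda_s\Big(\frac{\kappa(\Phi_u^\vee)}\kappa-1\Big)\Big)+r^{-26}\Big].
\end{equation}
By Lemma \ref{renew}(i), there is $u_0\ge1$ with $\kappa(\Phi_u^\vee)\ge\frac74\kappa$ for $u\ge u_0$. Fix $s$, and sum the bracket in \eqref{near} over $t$, using Lemma \ref{renew}(ii) when $u\le u_0$. The ranges $u\le1$, $1<u\le u_0$ and $u_0<u<2r$ contribute at most
\[
C\sum_{j\ge1}e^{-cj^{1/d}},\qquad C(\log r)^2r^{-c},\qquad Cr(\log r)^2r^{-3/2},
\]
respectively. All three are bounded. The number of events $E_t$ that occur therefore has mean at least $c\Sigma_r$ and second moment at most $C(\Sigma_r+\Sigma_r^2)$. Hence
\[
\PP_r\Big(\bigcup_{t\in\mathcal T_r}E_t\Big)\ge c\min(\Sigma_r,1).
\]

For $\zeta_U$ these events depend on all the primes, so we truncate before applying L\'evy's lemma. Let $E^{(r)}$ be the event that
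\[
\sup_h\Phi\big((f_{t,h})^r\big)+\frac34\log t\le y_r(\lambda_t)+\frac1r\qquad\text{for some }t\in\mathcal T_r .
\]
By \eqref{trunc} and \eqref{future}, $\PP_r(E^{(r)})\ge c\min(\Sigma_r,1)-Ce^{-r}$ on $\A_r'$. Moreover $E^{(r_k)}\in\F_{r_{k+4}}$, because $r_{k+4}=r_k^{16}$. Choose a residue class of $k$ modulo $4$ along which $\sum_k\Sigma_{r_k}=\infty$. L\'evy's lemma shows that almost surely infinitely many of the events $E^{(r_k)}$ occur.

Finally, $\varphi(t)+1\le\lambda_t\le3\log t$ on $\mathcal T_r$. By \eqref{trunc} and \eqref{level}, almost surely
\[
M_t^\varrho-m_t<\frac12\log\frac{\kappa Z}{\varphi(t)}-\frac c{\log t}
\]
for an unbounded set of $t$. This proves \eqref{lowertest} when $d=2$, and its counterpart in Theorem \ref{main2} when $d=1$. Both theorems are proved. \qed

\end{document}
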